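\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{defn}{Definition}
\newtheorem{obs}{Observation}

\title{{\bf Stable sets in job matching problems: \\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Karmokar and Mishra (2026) prove that the efficient and individually rational outcomes of a job-matching economy form a von Neumann-Morgenstern (vNM) stable set when the efficient matching is unique. They also characterize the vNM stable sets that are {\em rich}, using a network construction and Gale's theorem on flows. We give a short, self-contained proof of both results in full generality. The network and Gale's theorem are replaced by one transfer of money between two agents, which lowers a sum of squares.
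\end{abstract}

\section{Introduction}

When workers are complements, every way of assigning them to firms and paying them may be blocked by some firm and some group of workers. The core of the job-matching model of \citet{kc} is then empty. The stable set of \citet{vnm} can still make a prediction in such a market, since it asks for consistency of a collection of outcomes and not for immunity of each one to blocking.

\citet{km}, henceforth KM, prove three theorems on this solution. Their Theorem 1 says that the efficient and individually rational (IR) outcomes form a vNM stable set if only one matching is efficient. Their Theorems 2 and 3 are converses. If a vNM stable set contains certain extreme divisions of the surplus of each of its matchings, then it equals the set of efficient and IR outcomes, and the efficient matching is unique or essentially unique. We reprove all three theorems with no added assumption.

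The difficulty lies in the converses. Given an efficient matching $\mu^\star$ and a rival matching $\mu$, one must divide the surplus of $\mu^\star$, with no transfers across firms, so that no team of $\mu$ can block. KM write this requirement as a linear system, add a dummy firm, and build a capacitated network with a vertex for each worker, two for each firm, and one for slack. They prove that solutions correspond to flows, and then verify the condition of \citet{gale} for three kinds of cuts.

Our proof chooses the division directly: it minimizes the sum of the squared amounts by which the teams of $\mu$ are underpaid. If some team is underpaid, efficiency yields an agent who has money, is in no underpaid team, and shares a team of $\mu^\star$ with a member of an underpaid one. A small transfer between the two lowers the sum. The only outside fact used is that a continuous function on a non-empty compact set has a minimum.

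The rest of the proof becomes shorter once firms and workers are treated alike and a matching is described by its teams of positive surplus. An essentially unique set of matchings is then one whose members all have the same description, and the repeated case distinctions about firms with zero surplus disappear.

Several ingredients come from KM, and we prove each of them here. Lemma \ref{lem:cover} is their Lemma 3 in different notation. The summation behind Theorem \ref{theo:exist} and the use of richness in Claim \ref{cl:rich} condense their arguments. Proposition \ref{prop:cover} is equivalent to their Proposition 1, and the idea of testing efficiency against a matching assembled from $\mu$ and $\mu^\star$ appears in their analysis of cuts. What we contribute is the direct proof of that proposition and the shorter route from it to the theorems.

Minimizing a sum of squares is an established device. \citet{rvz} apply it to coalitional excesses to define the least square nucleolus, and \citet{gglm} apply it to violations of the core constraints. Closest to our use are the balanced flows of \citet{dpsv}, which minimize the Euclidean norm of the buyers' unspent money in a Fisher market. On vNM stable sets in one-to-one markets, see \citet{ehlers} for the model without transfers and \citet{nr} for the assignment game. No result from these papers is needed below.

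Sections \ref{sec:model} and \ref{sec:vnm} set up the model and the solution concept. Section \ref{sec:exist} proves existence, Section \ref{sec:rich} states the two characterizations, and Section \ref{sec:conc} concludes. The characterizations are proved in Appendix \ref{app:main}, and the one lemma in Appendix \ref{app:lemma}.

\section{Model}
\label{sec:model}

There are finite sets $F$ of firms and $W$ of workers, and $N:=F\cup W$ is the set of agents. Firm $f$ has a {\bf surplus} function $V_f:2^W\to\mathbb{R}$, restricted only by $V_f(\emptyset)=0$. A {\bf matching} $\mu$ gives the firms pairwise disjoint sets of workers $\mu(f)$ and leaves the other workers unmatched. It is {\bf efficient} if it maximizes $V(\mu):=\sum_{f\in F}V_f(\mu(f))$.

A {\bf team} is a set $T=\{f\}\cup S$ with $f\in F$ and $S\subseteq W$, and its surplus is $v(T):=V_f(S)$. The teams of $\mu$ are the sets $\{f\}\cup\mu(f)$. Those with positive surplus are called {\bf productive}, and $\mathcal{P}(\mu)$ denotes the family of productive teams of $\mu$. Any family of pairwise disjoint teams defines a matching, in which all remaining agents are unmatched.

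For $u:N\to\mathbb{R}$ and $A\subseteq N$, write $u(A):=\sum_{i\in A}u(i)$. The pair $(\mu,u)$ is an {\bf outcome} if $u(T)=v(T)$ for each team $T$ of $\mu$ and $u(w)=0$ for each unmatched worker $w$.\footnote{KM list only the payoffs of workers and give each firm the residual of its surplus. The two descriptions are equivalent.} The outcome is efficient if $\mu$ is, and it is {\bf individually rational (IR)} if $u\ge 0$. Every IR outcome $(\mu,u)$ satisfies
\begin{align}\label{eq:total}
    u(N)=V(\mu)=\sum_{T\in\mathcal{P}(\mu)}v(T).
\end{align}

We write $\mathcal{I}$ for the set of IR outcomes, $\mathcal{I}_\mu$ for those with matching $\mu$, and $\mathcal{E}$ for those that are efficient. For $\mathcal{V}\subseteq\mathcal{I}$, let $\mathcal{M}(\mathcal{V})$ be the set of matchings that occur in $\mathcal{V}$. A matching $\mu$ is {\bf IR-feasible} if $\mathcal{I}_\mu\ne\emptyset$, or equivalently, if $V_f(\mu(f))\ge 0$ for all $f$. Efficient matchings are IR-feasible, because a firm with negative surplus could release its workers. Thus $\mathcal{M}(\mathcal{E})$ is the set of all efficient matchings.

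\section{Domination, vNM stable sets, and covering}
\label{sec:vnm}

\subsection{Domination and vNM stable sets}

The solution concept is that of KM.

\begin{defn}
    An IR outcome $(\mu,u)$ {\bf dominates} an IR outcome $(\mu',u')$ if $\mu$ has a team $T$ such that $u(i)\ge u'(i)$ for all $i\in T$, strictly for some $i\in T$.
\end{defn}

\begin{defn}
    A set $\mathcal{V}\subseteq\mathcal{I}$ is a {\bf vNM stable set} if it satisfies
    \begin{itemize}
        \item {\bf internal stability:} no member of $\mathcal{V}$ dominates a member of $\mathcal{V}$;
        \item {\bf external stability:} each outcome in $\mathcal{I}\setminus\mathcal{V}$ is dominated by a member of $\mathcal{V}$.
    \end{itemize}
\end{defn}

\subsection{Covering a matching}

An outcome is safe from a matching when it already pays each team of that matching as much as the team could produce.

\begin{defn}
    An IR outcome $(\mu',u')$ {\bf covers} a matching $\mu$ if
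    \begin{align*}
        u'(T)\ge v(T)\qquad\forall~T\in\mathcal{P}(\mu).
    \end{align*}
\end{defn}

In particular, each IR outcome covers its own matching. The next lemma is verified in Appendix \ref{app:lemma}.

\begin{lemma}\label{lem:cover}
    Let $\mu$ be IR-feasible. An IR outcome covers $\mu$ if and only if no outcome in $\mathcal{I}_\mu$ dominates it.
\end{lemma}

\section{Existence of vNM stable sets}
\label{sec:exist}

We prove existence under the following weakening of uniqueness, which KM introduce for their Theorem 3.

\begin{defn}
    A set of IR-feasible matchings is {\bf essentially unique} if, for any two members $\mu,\mu'$ and any firm $f$, either $\mu(f)=\mu'(f)$ or $V_f(\mu(f))=V_f(\mu'(f))=0$.
\end{defn}

In such a set, a productive team of one member is a team of every member. This gives the following observation.

\begin{obs}\label{obs:same}
    All matchings in an essentially unique set have the same productive teams. Hence they have the same total surplus and are covered by the same outcomes.
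\end{obs}

\begin{theorem}[Karmokar and Mishra]\label{theo:exist}
    If the efficient matching is unique, or more generally if the set of efficient matchings is essentially unique, then $\mathcal{E}$ is a vNM stable set.
\end{theorem}

\begin{proof}
    An outcome in $\mathcal{E}$ covers its own matching, and so it covers every efficient matching by Observation \ref{obs:same}. Lemma \ref{lem:cover} gives internal stability.

    Now fix an efficient $\mu^\star$. If no member of $\mathcal{E}$ dominates $(\mu,u)\in\mathcal{I}$, then $(\mu,u)$ covers $\mu^\star$ by Lemma \ref{lem:cover}. Using (\ref{eq:total}) and $u\ge 0$,
    \begin{align*}
        V(\mu)=u(N)\ge\sum_{T\in\mathcal{P}(\mu^\star)}u(T)\ge\sum_{T\in\mathcal{P}(\mu^\star)}v(T)=V(\mu^\star).
    \end{align*}
    So $(\mu,u)\in\mathcal{E}$, which proves external stability.
\end{proof}

\section{Characterization of rich vNM stable sets}
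\label{sec:rich}

Richness refers to two kinds of extreme outcomes of an IR-feasible matching $\mu$. The {\bf firm-optimal} outcome for $\mu$ pays zero to every worker. For a worker $w$, the {\bf $w$-IR-maximal} outcome for $\mu$ pays $w$ the whole surplus of her team (zero if she is unmatched) and pays zero to every other worker. In both, firms keep the residual.

\begin{defn}
    A set $\mathcal{V}\subseteq\mathcal{I}$ is {\bf firm-rich} if it contains the firm-optimal outcome for each $\mu\in\mathcal{M}(\mathcal{V})$. It is {\bf rich} if it also contains the $w$-IR-maximal outcome for each $\mu\in\mathcal{M}(\mathcal{V})$ and each $w\in W$.
\end{defn}

Call the economy {\bf generic} if every $V_f$ is one-to-one. In this case the weaker notion suffices.

\begin{theorem}[Karmokar and Mishra]\label{theo:firmrich}
    In a generic economy, $\mathcal{V}\subseteq\mathcal{I}$ is a firm-rich vNM stable set if and only if
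    \begin{itemize}
        \item[(a)] exactly one matching is efficient, and
        \item[(b)] $\mathcal{V}=\mathcal{E}$.
    \end{itemize}
\end{theorem}

With the stronger notion, ties in surplus can be allowed.

\begin{theorem}[Karmokar and Mishra]\label{theo:rich}
    In any economy, $\mathcal{V}\subseteq\mathcal{I}$ is a rich vNM stable set if and only if
    \begin{itemize}
        \item[(a)] $\mathcal{M}(\mathcal{V})$ is essentially unique, and
        \item[(b)] $\mathcal{V}=\mathcal{E}$.
    \end{itemize}
\end{theorem}

Appendix \ref{app:main} proves the two theorems together. In either setting, internal stability forces the matchings in $\mathcal{M}(\mathcal{V})$ to share their productive teams. An IR outcome that pays these teams in full cannot be dominated from $\mathcal{V}$, so it belongs to $\mathcal{V}$. The least squares argument shows that every efficient matching has such an outcome.

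\section{Conclusion}
\label{sec:conc}

The three theorems rest on two facts about covering. An outcome that covers an efficient matching is itself efficient, and this gives existence. An efficient matching can cover any given matching by a suitable division of its surplus, and this gives the characterizations. The first fact is a summation and the second is a transfer between two agents. Neither argument treats firms differently from workers.

\appendix

\section{Proofs of Theorems \ref{theo:firmrich} and \ref{theo:rich}}
\label{app:main}

We begin with the step that replaces the flow argument.

\begin{proposition}\label{prop:cover}
    If $\mu^\star$ is efficient and $\mu$ is any matching, then some outcome in $\mathcal{I}_{\mu^\star}$ covers $\mu$.
\end{proposition}

\begin{proof}
    Define the {\sl shortfall} of a team $T\in\mathcal{P}(\mu)$ at a payoff vector $u$ by
    \begin{align*}
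        d_T(u):=\max\{v(T)-u(T),\,0\}.
    \end{align*}
    The payoff vectors of $\mathcal{I}_{\mu^\star}$ form a non-empty compact set. Choose $u$ in this set to minimize $\sum_{T\in\mathcal{P}(\mu)}d_T(u)^2$. Let $D$ be the union of the teams in $\mathcal{P}(\mu)$ with positive shortfall at $u$. If $D=\emptyset$, then $(\mu^\star,u)$ covers $\mu$. So suppose $D\ne\emptyset$.

    Let $K$ be the union of the teams of $\mu^\star$ that are disjoint from $D$. The teams making up $D$ and $K$ are pairwise disjoint, so they define a matching $\hat\mu$. At $u$, the former are paid less than their surplus and the latter exactly their surplus. Since $\mu^\star$ is efficient,
    \begin{align*}
        u(D\cup K)<V(\hat\mu)\le V(\mu^\star)=u(N).
    \end{align*}
    Hence some agent $j\notin D\cup K$ has $u(j)>0$. As unmatched workers get zero, $j$ belongs to a team of $\mu^\star$. As $j\notin K$, that team contains an agent $i\in D$. Let $d>0$ be the shortfall of the team in $\mathcal{P}(\mu)$ that contains $i$.

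    Transfer an amount $\varepsilon$ from $j$ to $i$, where $0<\varepsilon<\min\{u(j),d\}$. The two agents share a team of $\mu^\star$, so the new outcome is in $\mathcal{I}_{\mu^\star}$. Since $j\notin D$, they do not share a team in $\mathcal{P}(\mu)$, and the shortfall of $i$'s team drops to $d-\varepsilon$. If $j$ belongs to a team in $\mathcal{P}(\mu)$, its shortfall was zero and is now at most $\varepsilon$. No other shortfall changes. The change in the sum of squares is therefore at most
    \begin{align*}
        (d-\varepsilon)^2+\varepsilon^2-d^2=-2\varepsilon(d-\varepsilon)<0,
    \end{align*}
    contradicting the choice of $u$.
\end{proof}

\medskip

\noindent {\bf Proof of Theorems \ref{theo:firmrich} and \ref{theo:rich}.}

\medskip

\noindent {\bf Sufficiency:} Under (a) and (b) of either theorem, $\mathcal{V}=\mathcal{E}$ and the set of efficient matchings is essentially unique. By Theorem \ref{theo:exist}, $\mathcal{V}$ is a vNM stable set. It is rich, and so firm-rich, because it contains every IR outcome of each of its matchings.

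\medskip

\noindent {\bf Necessity:} Let $\mathcal{V}$ be a firm-rich vNM stable set. Richness and genericity enter only through the following claim.

\begin{claim}\label{cl:rich}
    If the economy is generic, $\mathcal{M}(\mathcal{V})$ has at most one element. If $\mathcal{V}$ is rich, $\mathcal{M}(\mathcal{V})$ is essentially unique.
\end{claim}

\begin{proof}
    Take $\mu,\mu'\in\mathcal{M}(\mathcal{V})$ and a firm $f$. The firm-optimal outcomes for $\mu$ and $\mu'$ both lie in $\mathcal{V}$. If one paid $f$ more than the other, it would dominate the other. So $V_f(\mu(f))=V_f(\mu'(f))$, and in a generic economy $\mu(f)=\mu'(f)$.

    Now let $\mathcal{V}$ be rich, and suppose that this common surplus is positive while $\mu(f)\ne\mu'(f)$. By symmetry, we may take a worker $w\in\mu'(f)\setminus\mu(f)$. The $w$-IR-maximal outcome for $\mu'$ lies in $\mathcal{V}$ and pays zero to everyone in $\{f\}\cup\mu(f)$. The firm-optimal outcome for $\mu$ dominates it, contrary to internal stability.
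\end{proof}

Thus $\mathcal{M}(\mathcal{V})$ is essentially unique under the hypotheses of either theorem. It is non-empty by external stability, so fix $\mu\in\mathcal{M}(\mathcal{V})$. An IR outcome that covers $\mu$ covers every matching in $\mathcal{M}(\mathcal{V})$ by Observation \ref{obs:same}, and then no member of $\mathcal{V}$ dominates it by Lemma \ref{lem:cover}. By external stability,
\begin{align}\label{eq:in}
    \text{every IR outcome that covers $\mu$ belongs to $\mathcal{V}$.}
\end{align}

Let $\mu^\star$ be any efficient matching. Proposition \ref{prop:cover} and (\ref{eq:in}) give $\mu^\star\in\mathcal{M}(\mathcal{V})$. Every outcome in $\mathcal{I}_{\mu^\star}$ covers $\mu^\star$, so it covers $\mu$ by Observation \ref{obs:same} and belongs to $\mathcal{V}$ by (\ref{eq:in}). Hence $\mathcal{E}\subseteq\mathcal{V}$. By Observation \ref{obs:same} again, every matching in $\mathcal{M}(\mathcal{V})$ has total surplus $V(\mu^\star)$, so $\mathcal{V}\subseteq\mathcal{E}$.

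This proves (b) in both theorems. In particular, $\mathcal{M}(\mathcal{V})$ is the set of efficient matchings, and Claim \ref{cl:rich} gives (a) in both. \hfill $\blacksquare$

\section{Omitted Proof of Lemma \ref{lem:cover}}
\label{app:lemma}

Let $(\mu',u')\in\mathcal{I}$. If $(\mu,u)\in\mathcal{I}_\mu$ dominates it through a team $T$, then $v(T)=u(T)>u'(T)\ge 0$. So $T\in\mathcal{P}(\mu)$, and $(\mu',u')$ does not cover $\mu$.

Conversely, suppose $u'(T)<v(T)$ for some $T=\{f\}\cup\mu(f)$ in $\mathcal{P}(\mu)$. Under the matching $\mu$, pay $u'(w)$ to each $w\in\mu(f)$ and zero to all other workers. Firm $f$ is left with $u'(f)+v(T)-u'(T)>u'(f)$. Every other firm keeps its surplus, which is non-negative since $\mu$ is IR-feasible. This outcome lies in $\mathcal{I}_\mu$ and dominates $(\mu',u')$ through $T$. \hfill $\blacksquare$

\end{document}
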